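\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Origin and limits of the universality of dipolar Bose polarons in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically an impurity in a two-dimensional bath of tilted dipoles. Simulations indicate that its energy and residue, in scattering length units, do not depend on the tilting angle $\alpha$. We prove that in a finite box the deviations start at order $\alpha^4$, for any density and coupling. In the thermodynamic limit we prove that the energy becomes universal in the dilute gas, and we obtain its exact strong-coupling asymptotics at every density and tilting angle. The latter shows that universality fails by a finite factor, given in closed form, even in an arbitrarily dilute bath. We also determine the leading violation at high density. The two violations coincide at leading order, and both are removed when the scattering length is replaced by a length built from the area of the equipotentials. Finally, we give perturbative closed forms for the angular dependence of the residue and the effective mass.
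\end{abstract}

\maketitle

\section{Introduction}

A particle moving through a quantum medium carries a cloud of excitations with it and forms a polaron~\cite{landau}. Ultracold gases allow this object to be studied with tunable interactions~\cite{review}. When the medium is dilute, the interactions are expected to enter only through their scattering lengths. In two dimensions, this expectation underlies the known logarithmic expansions of the quasiparticle properties~\cite{pastukhov,ardila20}.

Dipoles confined to a plane seem to be universal in a stronger sense. Tilting them changes the shape of the interaction, yet the energy in scattering length units hardly changes~\cite{macia11}, even at very large gas parameters~\cite{bulk}. S\'anchez-Baena \emph{et al.}~\cite{source} extended this observation to the polaron with Diffusion Monte Carlo (DMC). They found an energy constant within $5\%$ for gas parameters from $10^{-3}$ to $100$, and a residue with no visible angular dependence. The effect was attributed to the dominance of the isotropic mode of the pair distribution, and Ref.~\cite{bulk} noted that it would be exact for the angle-averaged potential. To our knowledge it has remained open whether this universality is exact in any limit, how it breaks down, and whether the scattering length is the right scaling variable.

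We address these questions without simulations. In units $\hbar=m=1$, two bath dipoles tilted by $\alpha$ interact through
\begin{equation}
V(\mathbf r)=r_0\frac{1-3\sin^2\alpha\cos^2\theta}{r^3}
=D\,\frac{1-\lambda\cos2\theta}{r^3},
\label{V}
\end{equation}
where $r_0$ is the dipolar length and
\begin{equation}
D=r_0\left(1-\tfrac32\sin^2\alpha\right),\qquad
\lambda=\frac{3\sin^2\alpha}{2-3\sin^2\alpha}.
\end{equation}
The impurity interacts with the bath through $\beta V$. We consider the whole repulsive range $0\le\lambda<1$, that is, $\alpha<0.6155$ rad. As in Ref.~\cite{source}, the unit of length is the approximate scattering length $a=e^{2\gamma}D$, with $\gamma$ Euler's constant, and the gas parameter is $x=na^2$.

Let $R$ be the ratio of the tilted to the untilted polaron energy, each in its own scattering length units, at fixed $x$ and $\beta$. Universality means $R=1$. Our main results in the thermodynamic limit are
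\begin{align}
R&=1+O(1/|\ln x|), && x\to0,\ \beta\ge1\text{ fixed},\label{R1}\\
R&\to F(\lambda), && \beta\to\infty,\text{ then }x\to0,\label{R2}\\
R&\to1-\tfrac{\lambda^2}{12}+o(\lambda^2), && x\to\infty.\label{R3}
\end{align}
Equation~(\ref{R3}) holds at $\beta=1$, and also after taking $\beta\to\infty$. The function $F$ is
\begin{align}
F(\lambda)&=\int_0^{2\pi}\frac{d\theta}{2\pi}(1-\lambda\cos2\theta)^{2/3}\nonumber\\
&={}_2F_1\!\left(-\tfrac13,\tfrac16;1;\lambda^2\right)=1-\frac{\lambda^2}{18}-\dots
\label{F}
\end{align}
Equation~(\ref{R2}) is a special case of Eq.~(\ref{strong}) below, which holds at every density.

Several of the ideas we use have precedents. Strongly coupled impurities have been described in mean-field theory by bubbles~\cite{blinova} and by the local density approximation~\cite{yegovtsev}. That approximation has been justified for density functionals by localization methods~\cite{lls}, which we adapt to a mobile impurity in a correlated bath. Volume-preserving deformations are a familiar variational tool for dipolar fermions~\cite{miyakawa}, and the distortion of tilted dipolar crystals is known numerically~\cite{crystal}.

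\section{System and analytical method}
\label{method}

The bath consists of $N$ bosons in a periodic square of side $L$, with nearest-image interactions. The impurity has the same mass, so that
\begin{align}
H&=H_B-\tfrac12\nabla_I^2+\beta\sum_iV(\mathbf r_i-\mathbf r_I),\nonumber\\
H_B&=-\tfrac12\sum_i\nabla_i^2+\sum_{i<j}V(\mathbf r_i-\mathbf r_j).
\label{H}
\end{align}
At fixed $N$ the polaron energy is $E(N,1)-E(N,0)$, the difference of the ground-state energies with and without the impurity. For the thermodynamic limit we fix the chemical potential $\mu>0$ instead:
\begin{equation}
E_p=\min_N[E(N,1)-\mu N]-\min_N[E(N,0)-\mu N].
\label{Ep}
\end{equation}
This lies between the fixed-$N$ differences at the two minimizing values of $N$. Our bounds hold for every limit point of $E_p$ as $L\to\infty$, and this limit is always taken first.

The bath has a limiting energy per particle $e_\lambda$, independent of the shape of the container and of the boundary conditions, and $ne_\lambda$ is convex in $n$~\cite{ruelle}. Rescaling lengths gives $e_\lambda=nf_\lambda(y)$ with $y=D\sqrt n$. The function $f_\lambda$ is concave, because $H_B$ is linear in $D$. Concavity allows only downward jumps of $\partial_n(ne_\lambda)$ and convexity only upward ones, so $f_\lambda$ is differentiable. The potential energy per particle is therefore $v=nyf_\lambda'$, and
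\begin{equation}
\mu=2e+\tfrac12v,\qquad v\le2\,[e(D)-e(D/2)].
\label{virial}
\end{equation}
Cells of area $2/n$ contain on average at least one pair each, which gives $f_\lambda\ge(1-\lambda)y/16$. Hence $f_\lambda/y$ and $f'_\lambda$ decrease to a common limit $c_\lambda>0$ as $y\to\infty$. The pressure is
\begin{equation}
p(\nu)=\int_0^\infty dn'\,\max\{\nu-\mu(n'),0\}.
\label{p}
\end{equation}

The difficulty with Eq.~(\ref{Ep}) is that it is a difference of two extensive quantities. We handle this with two estimates that are uniform in $L$. Set $D=1$, and let $C$ and $O(\cdot)$ involve constants that depend only on $\mu$ and $\lambda$. For an external potential $0\le U\le\infty$, let $\Omega[U]$ be the lowest eigenvalue of $H_B+\sum_iU(\mathbf r_i)-\mu N$ over all $N$. Let $\Omega_A[U]$ be the same quantity for a region $A$ with hard walls.

\emph{Number bound.} In any of these ground states, the mean number of particles in a unit cell is at most $C$. To see this, let $\Psi$ be the state, with $N$ particles, Hamiltonian $H_N$ and energy $E_N$. Take $\chi=e^{-|\mathbf r_1-\mathbf r_*|}$, with $\mathbf r_*$ in the chosen cell. Integration by parts gives
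\begin{equation}
\langle\chi\Psi|H_N-E_N|\chi\Psi\rangle=\tfrac12\langle|\nabla\chi|^2\rangle\le\tfrac12\langle\chi^2\rangle .
\end{equation}
On the left we drop the one-body energy of particle 1. The Hamiltonian of the other particles is at least $E_{N-1}$, and $E_{N-1}\ge E_N-\mu$ because $N$ is optimal. Thus
\begin{equation}
\Big\langle\chi^2\sum_{j>1}V(\mathbf r_1-\mathbf r_j)\Big\rangle\le(\mu+\tfrac12)\langle\chi^2\rangle .
\end{equation}
Within a unit cell $V\ge(1-\lambda)2^{-3/2}$, and $\chi^2$ varies by a bounded factor. Let $N_b$ be the occupation of cell $b$ and $w_b$ the value of $\chi^2$ at its center. By Bose symmetry, $\sum_bw_b\langle N_b^2\rangle\le C\sum_bw_b\langle N_b\rangle$. Since $\sum_bw_b\le C$, the Cauchy--Schwarz inequality gives $\sum_bw_b\langle N_b^2\rangle\le C$, which proves the claim.

\emph{Cutting the box.} Divide a square of side $S<L/2$ into squares $Q$ of integer side $\ell\ge4$. Shrink each $Q$, and the exterior region, by a layer of unit width. For the resulting pieces,
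\begin{equation}
\Omega[U]=\Omega_{\rm ext}[U]+\sum_Q\Omega_Q[U]+O\!\left(\frac{S^2\ln\ell}{\ell}\right).
\label{cut}
\end{equation}

For the upper bound, use the symmetrized product of the ground states of the pieces. By the number bound, a particle at distance $d$ from the edge of its square feels a mean potential at most $C/d$ from all other pieces. Summing over cells gives $C\ell\ln\ell$ per square.

For the lower bound, choose functions with bounded gradients such that $\sum_A\chi_A^2+\chi_w^2=1$. Here $\chi_A$ vanishes outside piece $A$ and equals one beyond unit distance from its edge. Split the ground state into components $\prod_i\chi_{\sigma_i}(\mathbf r_i)\Psi$, where each $\sigma_i$ is a piece or $w$. By the standard localization formula~\cite{ims}, their energies add up to $\Omega[U]+\frac12\sum_{i,\sigma}\langle|\nabla\chi_\sigma(\mathbf r_i)|^2\rangle$. In each component, drop the repulsion between particles with different labels, and all positive terms involving label $w$. What remains sums to at least $\sum_A\Omega_A[U]-\mu\sum_i\langle\chi_w^2(\mathbf r_i)\rangle$. Both error terms are supported on an area $CS^2/\ell$, so the number bound completes the proof.

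The same argument applies when the squares tile the entire box. Taking a constant $U=u\ge0$ and $L\to\infty$ then gives, uniformly in $u$,
\begin{equation}
\Omega_Q[u]=-\ell^2p(\mu-u)+O(\ell\ln\ell).
\label{square}
\end{equation}

\section{Results}

\subsection{Polaron energy and pair-distribution function}

\subsubsection{Arbitrary density and coupling}
\label{sym}

We begin with the setting of the simulations, a finite box at fixed $N$, $x$ and $\beta$. In scattering length units, $H$ depends on $\alpha$ only through $\lambda$. For $|\lambda|<1$, the anisotropic term is bounded by $|\lambda|$ times the isotropic potential. The ground state is isolated and, being positive, nondegenerate. It is therefore analytic in $\lambda$~\cite{kato}.

A rotation by $\pi/2$ preserves the box and maps $\lambda$ to $-\lambda$. Every quantity invariant under this rotation is thus an even analytic function of $\lambda=\frac32\alpha^2+O(\alpha^4)$. In particular,
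\begin{equation}
R=1+O(\alpha^4)
\end{equation}
at every gas parameter and coupling, with a constant that may depend on $N$. No assumption about weak correlations is needed. The cancellation at order $\alpha^2$ is specific to the choice of $D$ as the length scale.

The same rotation multiplies the mode $g^{(2l)}(r)\cos2l\theta$ of the pair distribution by $(-1)^l$. The isotropic mode is then even in $\lambda$, and the $d$-wave mode is odd. The latter was found to be nonuniversal in Refs.~\cite{bulk,source}. We see that $g^{(2)}/\lambda$ is in fact universal up to $O(\alpha^4)$.

\subsubsection{Dilute limit}

In the thermodynamic limit, for all $\beta\ge1$ and all densities,
\begin{equation}
\mu\le E_p\le\mu+2(\beta-1)v .
\label{sandwich}
\end{equation}
Indeed, at $\beta=1$ the unique ground state of $H$ is symmetric in all particles. Then $E(N,1)=E(N+1,0)$, and $E_p=\mu$ exactly. The lower bound follows because $E_p$ increases with $\beta$. For the upper bound, take the ground state of the bath as a trial state and relabel one boson as the impurity. If several densities share the same $\mu$, the largest of their values of $v$ is to be used.

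We now use the theorem of Fournais \emph{et al.}~\cite{fournais}. For a nonnegative radial potential with scattering length $a$ and a tail bounded by a constant times $a/r^3$, it implies
\begin{equation}
e=2\pi n\delta\,[1+O(\delta)],\qquad \delta^{-1}=|\ln x|+\ln|\ln x| ,
\label{eos}
\end{equation}
as $x\to0$. The potential (\ref{V}) lies between the radial potentials $(1\pm\lambda)D/r^3$. Multiplying $D$ by a constant changes $\delta$ only by $O(\delta^2)$, so Eq.~(\ref{eos}) also holds for tilted dipoles. Equation~(\ref{virial}) then gives $v=O(n\delta^2)$ and $\mu=4\pi n\delta[1+O(\delta)]$. Inserting these into Eq.~(\ref{sandwich}), we obtain
\begin{equation}
E_p=\frac{4\pi n}{|\ln x|+\ln|\ln x|+O(1)}
\label{dilute}
\end{equation}
for each fixed $\beta\ge1$ and $\lambda<1$. This proves the mean-field law together with its first correction, and hence Eq.~(\ref{R1}).

The coefficient of the $1/|\ln x|$ term in $R$ can be found within the usual low-density expansion~\cite{pastukhov,ardila20}. We use that expansion as a perturbative result, not as a theorem. It involves the exact scattering length $a_s$, whose difference from $a$ was computed numerically in Ref.~\cite{macia11}. We find
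\begin{equation}
\ln\frac{a_s}{a}=-\kappa\lambda^2+O(\lambda^4),\quad
\kappa=\tfrac{77}{4}-16\zeta(3)\simeq0.0171 .
\label{kappa}
\end{equation}

To derive this, set $D=1$ and normalize the solution of $\nabla^2\psi=V\psi$ as $\psi\to\ln(r/a_s)$. Green's identity gives $2\pi\,\partial_\lambda\ln a_s=\int d\mathbf r\,\psi^2\partial_\lambda V$. With $z=2/\sqrt r$ one has $\psi=2[K_0(z)+\lambda w(z)\cos2\theta]+O(\lambda^2)$, where
\begin{equation}
-w''-\frac{w'}{z}+\Big(1+\frac{16}{z^2}\Big)w=K_0 .
\end{equation}
It follows that $\kappa=\int_0^\infty zK_0w\,dz$. A Hankel transform of order four turns this into
\begin{equation}
\kappa=\int_0^\infty\frac{k\,h^2\,dk}{1+k^2},\qquad h=\int_0^\infty zK_0(z)J_4(kz)\,dz .
\end{equation}
We use $J_4(s)=J_0(s)+\int_0^1(2-6\tau)J_0(s\sqrt\tau)\,d\tau$ and $\int_0^\infty zK_0J_0(kz)\,dz=1/(1+k^2)$. With $l=\ln(1+k^2)$, they give $\kappa=\frac12\int_0^\infty h^2dl$ and $h=e^{-l}+B$, where
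\begin{align}
B&=\frac{2l-6}{e^l-1}+\frac{6l}{(e^l-1)^2}=\sum_{j\ge1}[(6j-4)l-6]e^{-jl},\nonumber\\
B^2&=\sum_{j\ge1}(j-1)\big[(6j^2-18j+16)l^2\nonumber\\
&\qquad\qquad+(48-36j)l+36\big]e^{-jl}.
\end{align}
We integrate term by term from a positive cutoff, sum, and only then remove the cutoff. The results are $\int e^{-l}B\,dl=16-10\zeta(2)$ and $\int B^2dl=6+20\zeta(2)-32\zeta(3)$, which yield Eq.~(\ref{kappa}).

Both exact scattering lengths acquire the same factor. Replacing $|\ln x|$ by $|\ln x|+2\kappa\lambda^2$ in the mean-field energy gives
\begin{equation}
R\simeq1-\frac{2\kappa\lambda^2}{|\ln x|}.
\label{Rpert}
\end{equation}

\subsubsection{Strong coupling}

At every density and every $\lambda<1$, as $\beta\to\infty$,
\begin{align}
E_p={}&3\pi F(\lambda)\,(\beta D)^{2/3}\int_0^n dn'\,[\mu(n)-\mu(n')]^{1/3}\nonumber\\
&+O(\beta^{7/12}\ln\beta).
\label{strong}
\end{align}
Here $\mu(n')$ is the exact equation of state of the tilted bath. The result holds in any phase of the bath.

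We first reduce the problem to a static one. Dropping the kinetic energy of the impurity gives $E_p\ge\Omega[\beta V]-\Omega[0]$. Placing the impurity in a fixed wave packet inside the unit disc gives $E_p\le\Omega[U_+]-\Omega[0]+C$, with $U_+(\mathbf r)=\sup_{|\mathbf s|\le1}\beta V(\mathbf r-\mathbf s)$.

Let $U$ be either $\beta V$ or $U_+$. Apply Eq.~(\ref{cut}) to $U$ and to zero, using a square centered at the origin, and subtract. The variational principle and the number bound give
\begin{equation}
0\le\Omega_{\rm ext}[U]-\Omega_{\rm ext}[0]\le C\beta/S .
\end{equation}
In each $Q$, the potential $U$ lies between the minimum and the maximum of $\beta V$ over the unit neighborhood of $Q$. By Eq.~(\ref{square}), the sum over squares therefore lies, up to $O(S^2\ln\ell/\ell)$, between lower and upper Riemann sums of
\begin{equation}
G(\mathbf r)=p(\mu)-p\big(\mu-\beta V(\mathbf r)\big).
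\end{equation}
This function is constant for $r<\beta^{1/3}/C$, and elsewhere it obeys $G\le C\beta/r^3$ and $|\nabla G|\le C\beta/r^4$. For $\ell\ll\beta^{1/3}\ll S$, the Riemann sums thus differ from the integral over the plane by $O(\ell\beta^{1/3}+\beta/S)$. Altogether,
\begin{equation}
E_p=\int d\mathbf r\,G+O\!\left(\frac\beta S+\frac{S^2\ln\ell}{\ell}+\ell\beta^{1/3}\right).
\end{equation}
The choice $S\sim\beta^{5/12}$ and $\ell\sim\beta^{1/4}$ gives the stated error.

It remains to evaluate the integral. By Eq.~(\ref{p}), $G=\int_0^n dn'\min\{\beta V,\mu-\mu(n')\}$. The region $\beta V>u$ has area $\pi F(\lambda)(\beta D/u)^{2/3}$. Integrating this area over $0<u<\mu-\mu(n')$ gives Eq.~(\ref{strong}).

When $x\to0$, we have $\mu(sn)/\mu(n)\to s$ for fixed $s$, and the integral in Eq.~(\ref{strong}) approaches $\frac34n\mu^{1/3}$. Since $\mu$ is universal in this limit, $R\to F(\lambda)$, which is Eq.~(\ref{R2}). The limits $x\to0$ and $\beta\to\infty$ therefore do not commute. The factor $F$ decreases from $1$ to $2^{2/3}\Gamma(\frac76)/[\sqrt\pi\,\Gamma(\frac53)]\simeq0.920$ at the collapse angle. Physically, a strongly repulsive impurity digs a hole, and its energy measures the area of that hole.

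\subsubsection{Finite and high density}

The bath itself is not exactly universal at any density. To show this, introduce area-preserving coordinates $\bm\rho=\rho(\cos\varphi,\sin\varphi)$ through $\mathbf r=(e^{-t/2}\rho_x,e^{t/2}\rho_y)$. With $q=\cosh t-\sinh t\cos2\varphi$, one has $r^2=\rho^2q$ and $r^2\cos2\theta=-\rho^2\partial_tq$. Therefore
\begin{align}
V&=\frac{D}{\rho^3}\Big(1-\frac{2\lambda}{3}\partial_t\Big)q^{-3/2},\label{shear}\\
q^{-3/2}&=1+\tfrac32t\cos2\varphi+\tfrac{3}{16}t^2(1+5\cos4\varphi)+O(t^3).\nonumber
\end{align}
As a trial state, take the untilted ground state in a large disc, evaluated at the points $\bm\rho_i$. That state is unique and hence rotationally invariant, so all angles can be averaged. This gives
\begin{equation}
e_\lambda\le(e_0-v_0)\cosh t+v_0\Big[P(t)-\frac{2\lambda}{3}P'(t)\Big],
\label{var}
\end{equation}
where $P(t)=1+\frac{3}{16}t^2+O(t^4)$ is the angular average of $q^{-3/2}$.

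At $t=0$ the right side equals $e_0$ and has slope $-\lambda v_0/4<0$. Thus $e_\lambda<e_0$ at every $x$ and every nonzero tilt. For small $\lambda$, optimizing over $t$ gives
\begin{equation}
e_\lambda\le e_0-\frac{v_0^2\,\lambda^2}{32e_0-20v_0}+O(\lambda^4).
\label{strict}
\end{equation}
At $\beta=1$ we have $\int_0^nE_p\,dn'=ne_\lambda$. The polaron energy, averaged over any density interval $(0,n)$, is therefore strictly lowered by the tilt.

This bound becomes sharp at high density:
\begin{equation}
c_\lambda/c_0=1-\lambda^2/12+o(\lambda^2).
\label{dense}
\end{equation}
The upper bound follows from Eq.~(\ref{var}) with $t=2\lambda/3$, since $v_0/e_0\to1$.

The lower bound uses the universal optimality of the triangular lattice, conjectured in Ref.~\cite{cohn} and established in a recent preprint~\cite{openai}. It states that, among locally finite planar configurations of unit density in centered discs, this lattice has the least energy per particle for every nonnegative completely monotone function of the squared distance. Both $\rho^{-3}$ and Gaussians are covered. The inequality also holds, with an error that vanishes as $N\to\infty$, for $N+o(N)$ points in a nearly square box of area $N$. To see this, repeat the box periodically with corridors of width $N^{2/5}$. The copies then interact by only $O(N^{-1/5})$ per particle.

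Set $n=D=1$, and let $c_\triangle$ be the $\rho^{-3}$ energy per particle of the lattice. Narrow wave packets on the lattice sites give $c_0\le c_\triangle$, and optimality gives equality. Since kinetic energy is positive, for each $\lambda$ there are arbitrarily large configurations with potential energy per particle at most $c_\lambda+\lambda^3$. At $t=2\lambda/3$, Eq.~(\ref{shear}) reads
\begin{equation}
V=\rho^{-3}\big[1-\tfrac1{12}\lambda^2-\tfrac5{12}\lambda^2\cos4\varphi+O(\lambda^3)\big].
\label{resid}
\end{equation}
Let $W$ and $W_4$ be the sums of $\rho^{-3}$ and $\rho^{-3}\cos4\varphi$ over pairs, divided by $N$. We choose $N$ growing fast enough as $\lambda\to0$ that $W\ge c_\triangle-\lambda^3$. Since $c_\lambda\le c_\triangle$, Eq.~(\ref{resid}) forces $W\to c_\triangle$. Equation~(\ref{dense}) then follows if $W_4\to0$, which we now show. (See Ref.~\cite{faulhuber} for a related uniqueness result for periodic configurations.)

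Write $\rho^{-3}=(2/\sqrt\pi)\int_0^\infty\sqrt s\,e^{-s\rho^2}ds$. Each Gaussian energy is asymptotically at least its lattice value, while the integral over $s$ converges to the lattice value. The Gaussian energies therefore converge in the mean and, being monotone in $s$, for every $s$. By the continuity theorem for Laplace transforms, the distribution of pair distances converges to that of the lattice.

Let $b$ be the lattice spacing, and let $\eta\to0$ slowly. Only $o(N)$ particles have a neighbor closer than $(1-\eta)b$, and we delete them. By optimality the rest still has $W\to c_\triangle$, so the deletion changes $W_4$ by $o(1)$ and the distance distribution still converges. In particular, there are $3N+o(N)$ pairs at distance $b+o(1)$.

A remaining particle has at most six such neighbors. Hence all but $o(N)$ particles have exactly six, forming an almost regular hexagon. Because the particles are separated, all but $o(N)$ of them have no exceptional particle within any fixed radius. The overlapping hexagons then make their surroundings an almost perfect triangular patch, with no room for extra points. On such a patch the sum of $\rho^{-3}\cos4\varphi$ is $o(1)$ by sixfold symmetry. Separation also bounds the contribution of each exceptional particle by a constant, and that of pairs farther apart than $M$ by $C/M$. Letting $M\to\infty$ last gives $W_4\to0$.

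Equation~(\ref{virial}) gives $\mu\sim\frac52c_\lambda Dn^{3/2}$ at high density. At $\beta=1$ we thus have $R\to c_\lambda/c_0$. At strong coupling, Eq.~(\ref{strong}) gives $R\to F(\lambda)(c_\lambda/c_0)^{1/3}$. Because $\frac1{18}+\frac1{36}=\frac1{12}$, both limits lead to Eq.~(\ref{R3}).

\subsubsection{An improved scaling variable}

These results single out the length
\begin{equation}
\tilde a=a\,F(\lambda)^{3/2}=a\,[1-\lambda^2/12+O(\lambda^4)].
\label{atilde}
\end{equation}
It is the scattering length of the isotropic $1/r^3$ potential whose equipotentials enclose the same areas as those of $V$.

Suppose that energies are compared in units of $1/\tilde a^2$ at fixed $n\tilde a^2$. The explicit angular factor then disappears from Eq.~(\ref{strong}), and by Eq.~(\ref{dense}) so does the $\lambda^2$ term of the dense equation of state. Equation~(\ref{dilute}) keeps its form. The limits in Eqs.~(\ref{R1}) and (\ref{R2}) both become exactly $1$ at every tilt, and that in Eq.~(\ref{R3}) becomes $1+o(\lambda^2)$. The exact scattering length $a_s$ does not achieve this, since $\kappa\ne\frac1{12}$. It remains the better variable for the logarithmic correction in Eq.~(\ref{Rpert}).

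\subsection{Quasiparticle residue}

In a finite box, the residue $Z$ is the squared overlap of the ground states with and without the impurity--bath coupling. It is invariant under the rotation of Sec.~\ref{sym}. Hence $Z(\alpha)-Z(0)=O(\alpha^4)$ at any $x$ and $\beta$. This extends the second-order argument of Ref.~\cite{source} to all orders in the coupling. The same holds if $Z$ is defined by the zero-momentum occupation of the impurity.

In the dilute gas, perturbation theory gives $1-Z\simeq1/|\ln(na_s^2)|$ at fixed $\beta$, to leading logarithmic order~\cite{pastukhov,ardila20}. With Eq.~(\ref{kappa}), we find
\begin{equation}
Z(\alpha)-Z(0)\simeq\frac{2\kappa\lambda^2}{\ln^2x}.
\end{equation}

\subsection{Effective mass}

The inverse masses are the curvatures of the energy under a shift of the impurity momentum. The same rotation gives $m_x^*(\lambda)=m_y^*(-\lambda)$. In a finite box, both $1/m_x^*+1/m_y^*$ and $(1/m_y^*-1/m_x^*)/\lambda$ are therefore universal up to $O(\alpha^4)$.

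The anisotropy in the dilute gas can be obtained from the second-order expression~\cite{ardila19,source}
\begin{equation}
\frac1{m_j^*}=1-2n\int\!\frac{d\mathbf k}{(2\pi)^2}\,
\frac{\epsilon_k}{E_{\mathbf k}}\frac{k_j^2\,V_{IB}^2(\mathbf k)}{(\epsilon_k+E_{\mathbf k})^3},
\end{equation}
with $\epsilon_k=k^2/2$ and $E_{\mathbf k}^2=\epsilon_k(\epsilon_k+2nV_{BB})$. Fourier transforming the tail of Eq.~(\ref{V}) gives $V_{BB}=\mu/n-2\pi Dk(1-\frac\lambda3\cos2\theta_k)$. To leading logarithmic order, $V_{IB}$ is the same with $D$ replaced by $\beta D$. Expanding to first order in $D\sqrt\mu$ and setting $k=2\sqrt\mu\sinh s$, we get
\begin{align}
\frac1{m_y^*}-\frac1{m_x^*}&\simeq\frac43\lambda D\sqrt\mu\int_0^\infty ds\,e^{-3s}\sinh^2s\nonumber\\
&\quad\times\Big[2\beta-\tfrac12\big(\mathrm{sech}^2s+3-3\tanh s\big)\Big]\nonumber\\
&=\frac4{45}(4\beta-1)\,\lambda D\sqrt\mu .
\end{align}
The integral multiplying $2\beta$ is $2/15$. So is the one multiplying $-\frac12$, as follows by integrating $-\sinh^2s\,\partial_s[e^{-3s}(1-\tanh s)]$ by parts. For $\beta>1/4$ the polaron is heavier along $x$, as found in Ref.~\cite{source}. For $\beta<1/4$ the anisotropy of the bath dominates and the ordering is reversed.

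\section{Experimental viability}

The predicted deviations are small at moderate tilt. At $\alpha=0.4$ rad one has $\lambda^2=0.087$, and the $\lambda^2$ terms of Eqs.~(\ref{R1})--(\ref{R3}) are all below $1\%$. At $\alpha=0.6$ rad one has $\lambda^2=0.84$. Equation~(\ref{Rpert}) then predicts about $0.4\%$ at $x=10^{-3}$, Eq.~(\ref{R2}) gives $6\%$, and the leading term of Eq.~(\ref{R3}) gives $7\%$.

These sizes are compatible with the DMC data~\cite{bulk,source}, although the simulated parameters are not asymptotic. The strong-coupling law requires a hole of radius $(\beta D/\mu)^{1/3}$ much larger than the healing length and the particle spacing. This points to impurities with a much larger dipole moment than the bath. A more immediate test is to replot the existing high-density data against $n\tilde a^2$.

\section{Conclusions and future perspectives}

We have shown that the universality of the dipolar Bose polaron originates in a symmetry, which removes the leading angular correction at all densities and couplings. For the energy it becomes exact in the dilute limit at fixed $\beta\ge1$. It fails by a finite amount at strong coupling and at high density, where the relevant length is set by the area of the equipotentials.

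The symmetry statements and Eqs.~(\ref{dilute}), (\ref{strong}) and (\ref{strict}) are nonperturbative. So is Eq.~(\ref{dense}), whose lower bound is the only step that relies on the preprint~\cite{openai}. Equation~(\ref{Rpert}) and the explicit formulas for the residue and the mass are perturbative. We have not determined the coefficient of $\lambda^2$ at intermediate $x$ and $\beta$, nor the residue at strong coupling, and the error term in Eq.~(\ref{strong}) is probably not optimal. These are natural targets for further analytical and Monte Carlo work.

\end{document}
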